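\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathbf g}
\newcommand{\gR}{\mathbf g_{\mathrm R}}
\newcommand{\h}{\mathbf h}
\newcommand{\dd}{\mathrm d}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Wu}{W^{\mathrm u}}
\newcommand{\Ws}{W^{\mathrm s}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Semi-Riemannian Kupka--Smale Theorem]{On the semi-Riemannian Kupka--Smale theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Kupka--Smale theorem for the geodesic foliation of a semi-Riemannian metric. For a $C^k$-generic metric of given index on an arbitrary manifold, $k=2,\ldots,\infty$, all closed geodesics are nondegenerate, including the incomplete ones; the lightlike ones are hyperbolic; and stable and unstable manifolds meet transversally. One scalar function suffices to perturb the metric. We also determine the conformal classes in which the theorem holds, extend the jet theorem of Klingenberg and Takens to lightlike geodesics, and show that generic lightlike return maps are smoothly linearizable.
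\end{abstract}

\maketitle

\section{Introduction}

A metric is called \emph{bumpy} if, along each of its periodic geodesics, iterates included, every periodic Jacobi field is a constant multiple of the velocity. The genericity of bumpy Riemannian metrics was announced by Abraham \cite{Abr} and proved by Anosov \cite{Ano}. Klingenberg and Takens \cite{KliTak} obtained generic conditions on the higher jets of the return maps. Contreras and Paternain \cite{ConPat} added the transversality of stable and unstable manifolds, which gives the Kupka--Smale theorem for Riemannian geodesic flows. For metrics of arbitrary index on a compact manifold, the bumpy metric theorem is due to Biliotti, Javaloyes and Piccione \cite[Theorem~3.14]{BJP}. Bettiol \cite{Bet} extended it to noncompact manifolds.

The last two results concern periodic geodesics only. An indefinite metric may have closed geodesics of a second kind, which come back with their velocity multiplied by a factor $\lambda\ne1$. These are lightlike and incomplete, and they are not critical points of the action on the free loop space. Some compact Lorentzian manifolds have no other closed geodesics \cite{ABZ}. By \cite[Proposition~4.1]{BJP} a generic metric has no periodic lightlike geodesic, so for such a metric the bumpy condition says nothing about the light cone. Yet closed lightlike geodesics cannot be perturbed away. On every manifold of dimension at least three that carries indefinite metrics, they are present for a nonempty open set of them (Proposition~\ref{prop:exist}).

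Both kinds of closed geodesics are closed leaves of the \emph{geodesic foliation} of the bundle $SM$ of oriented tangent lines. Our main result (Theorem~\ref{thm:main}) is that this foliation is generically Kupka--Smale. On any manifold, in any index and for $k=2,\ldots,\infty$, a $C^k$-generic metric has the following properties. No closed leaf has a root of unity among its multipliers. Every lightlike closed leaf is hyperbolic. The stable and unstable manifolds of hyperbolic closed leaves are transverse, both in $SM$ and inside the hypersurface of lightlike directions. In particular such a metric is bumpy.

The same conclusion holds in any family of metrics whose first order variations can change the squared length of each nonzero vector. Examples are the metrics with a prescribed volume form, and the metrics $\g_0+u\,\gR$, where $\g_0$ is given, $\gR$ is a fixed Riemannian metric and $u$ is a function. The exceptional set is also negligible in the sense of measure, and on a compact analytic manifold $u$ can be taken analytic.

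Two earlier results are close to parts of this statement. On Lorentzian tori, lightlike geodesics are governed by foliations of the torus itself, and generic hyperbolicity comes from two-dimensional dynamics; see \cite{CarRoz, CdVLB}. In any dimension, Aslani and Bernard \cite{AslBer}, following Rifford and Ruggiero \cite{RifRug}, proved a bumpy metric theorem for perturbations of non-convex Hamiltonians by potentials. By Maupertuis' principle it applies to conformal perturbations away from the light cone. On the light cone their nondegeneracy hypothesis fails, and conformal factors do not move the leaves at all.

The light cone raises two difficulties. First, a lightlike geodesic has no Fermi coordinates of the usual kind, and its return map is neither symplectic nor arbitrary: its multipliers always include $\lambda^{-1}$ and $\lambda^{-2}$. We deal with this by using a transverse model that does not depend on the metric and contains the three causal types. It is a coordinate form of the symplectic and contact structures on spaces of geodesics studied by Khesin and Tabachnikov \cite{KheTab}. We then prove a single perturbation lemma for all types and for jets of all orders (Subsection~\ref{sub:pert}). The idea of generating jets by products of linear forms, after a preliminary change of the curvature, comes from \cite{KliTak}. As in \cite{AslBer}, no induction on the period is needed.

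Second, the lightlike hypersurface is invariant for every metric, so no perturbation pushes a leaf across it. Transversality in the normal direction must therefore have another source. We show that the contact structure forces it, once transversality holds inside the hypersurface (Lemma~\ref{lem:traces}).

In Section~\ref{sec:further} we extend the Klingenberg--Takens theorem to closed leaves of all types; the version in \cite[Corollary~4.2]{BJP} excludes lightlike geodesics. We also prove that generic lightlike return maps are smoothly linearizable, in spite of the resonance between $\lambda^{-1}$ and $\lambda^{-2}$, and we determine which conformal classes contain Kupka--Smale metrics. Appendix~\ref{app:A} describes the groups of jets that we use, and Appendix~\ref{app:B} contains the passage to the Whitney topologies.

\section{Genericity in families of metrics}\label{sec:families}

Throughout, $M$ is a second countable manifold without boundary, of dimension $n=m+1\ge2$, and $\gR$ is a complete smooth Riemannian metric on $M$. Smooth means $C^\infty$. A set is \emph{generic} if it contains a countable intersection of dense open sets.

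\subsection{Thin sets}
Let $B$ be a separable Banach space.

\begin{defin}
A subset of $B$ is \emph{thin} if it is covered by countably many closed sets $C_j$, each of which meets all translates of some finite dimensional subspace $B_j\ne0$ in sets of Lebesgue measure zero.
\end{defin}

Thin sets are meagre, and their complements are prevalent in the sense of \cite{HSY}. We will use the following elementary fact: if $X$ is metrizable and $Y$ is a finite dimensional manifold, then every locally closed subset of $X\times Y$ projects to an $F_\sigma$ subset of $X$.

\begin{lem}\label{lem:thin}
Let $\mathcal U\subset B$ be open.
\begin{itemize}
\item[(a)] Let $F$ be a smooth map from a neighborhood of $(b_0,y_0)$ in $B\times\R^d$ to $\R^q$, $q\ge1$, with $\partial_bF(b_0,y_0)$ onto. Then $(b_0,y_0)$ has a neighborhood $\mathcal O$ such that the projection to $B$ of
$\{(b,y)\in\mathcal O:F(b,y)=0,\ \partial_yF(b,y)\text{ is not onto}\}$
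is thin.
\item[(b)] Let $F$ be a smooth submersion from $\mathcal U$ to a manifold of finite positive dimension, and let $C$ be a closed subset of the target. Then $F^{-1}(C)$ is thin if $C$ has measure zero, and meagre if $C$ is nowhere dense.
\item[(c)] If a smooth function $\Delta:\mathcal U\to\R$ does not vanish to infinite order at any point, then $\Delta^{-1}(0)$ is thin.
\end{itemize}
\end{lem}
\begin{proof}
For (a), choose a finite dimensional subspace $B_0$ and an open neighborhood $\mathcal O$ on which $\partial_bF|_{B_0}$ is onto. The set in question is an $F_\sigma$. Over each translate of $B_0$, the zeros of $F$ in $\mathcal O$ form a manifold, and the set consists of the critical values of the projection of this manifold to the translate. So Sard's theorem applies.

In (b), $F$ is locally a submersion along the translates of a fixed finite dimensional subspace. Submersions are open and pull null sets back to null sets, and $\mathcal U$ is second countable.

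For (c), fix a countable dense set of directions in $B$. At each zero of $\Delta$, some iterated derivative of $\Delta$ along these directions, possibly $\Delta$ itself, vanishes and has nonzero differential. Apply (b) to these countably many functions.
\end{proof}

\subsection{Families and slices}
A \emph{family of metrics} consists of a vector bundle $V\to M$, an open set $O\subset V$, and a smooth map $\Psi$ that sends each point of $O\cap V_p$ to a nondegenerate symmetric bilinear form on $T_pM$. Let $\Gamma^k(O)$ be the set of $C^k$ sections with values in $O$. We give it the Whitney $C^k$-topology, which is the usual $C^k$-topology when $M$ is compact. For $u\in\Gamma^k(O)$ and a section $w$ of $V$, put
\[
\g_u=\Psi\circ u,\qquad \h_{u,w}=\tfrac{\dd}{\dd s}\big|_{s=0}\,\g_{u+sw}.
\]
A tangent vector $v$ is \emph{visible} for $u$ if $\h_{u,w}(v,v)\ne0$ for some $w$. This is an open condition on $(u,v)$. The family is \emph{full} if every nonzero vector is visible for every $u$.

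\begin{example}\label{ex}
Let $\g_0$ be a smooth metric of index $i$. The following families are full.
\begin{itemize}
\item[(i)] $O$ is the bundle of nondegenerate forms of index $i$, and $\Psi$ is the identity. Then $\Gamma^k(O)$ is the space $\Met(M,i;k)$ of all $C^k$ metrics of index $i$.
\item[(ii)] $V=M\times\R$ and $\g_u=\g_0+u\,\gR$, on the open set where this form is nondegenerate of index $i$.
\item[(iii)] $O$ is as in (i) and $\Psi(\g)=(\mu/\mathrm{vol}_\g)^{2/n}\g$, for a smooth positive density $\mu$. The variations are the trace free tensors. They detect every $v\ne0$, because $v\otimes v$ is not proportional to $\g^{-1}$.
\end{itemize}
In the conformal family $\g_u=e^u\g_0$, the visible vectors are those with $\g_0(v,v)\ne0$.
\end{example}

A \emph{slice} of a family is a map $b\mapsto u_b=u_0+\iota b\in\Gamma^\infty(O)$ defined on an open subset $\mathcal U$ of a separable Banach space $B$. Here $u_0$ is a smooth section and $\iota:B\to\Gamma^\infty(V)$ is linear, continuous and has dense image, for the topology of $C^\infty$ convergence on compact sets.

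We call a finite dimensional valued map $F(u,y)$, with $y$ a finite dimensional variable, \emph{regular} if it depends only on the restriction of $u$ to some compact domain and, for each $l$, is of class $C^l$ with respect to the $C^k$ norm on that domain once $k$ is large. Geodesic flows in finite time, their holonomies and the jets of these are regular. So are nondegenerate fixed points of return maps, and the graphs describing the local invariant manifolds of hyperbolic fixed points, since both are obtained from the implicit function theorem \cite{Irw}. If $F$ is regular, then $F(u_b,y)$ is smooth in $(b,y)$, and the derivatives of $F$ in $u$ are continuous multilinear maps on $\Gamma^\infty(V)$. The density of $\iota B$ thus gives the following principle, which for analytic perturbations goes back to Broer and Tangerman \cite{BroTan}:
\begin{itemize}
\item[(R)] If, at $u=u_b$, the derivative $\partial_uF$ is onto or some $\partial_u^lF$ is nonzero, then the same is true of the corresponding derivative of $F(u_b,y)$ with respect to $b$.
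\end{itemize}

\section{The geodesic foliation}

\subsection{Closed leaves}
Identify $SM$ with the unit tangent bundle of $\gR$. Let $\g$ be a metric of class $C^k$, $k\ge2$. Its geodesics, parameterized by $\gR$-arclength, define a complete flow $\phi^T$ on $SM$, generated by a nowhere vanishing $C^{k-1}$ vector field. We call the orbits \emph{leaves}. The \emph{type} $\epsilon\in\{+,-,0\}$ of a leaf is the sign of $\g(v,v)$ on it. The leaves of type $0$, or lightlike leaves, fill a closed hypersurface $N\subset SM$, which is empty if $\g$ is definite.

A closed leaf, traversed once, is an affinely parameterized geodesic $\gamma:[0,1]\to M$ with
\[
\gamma(1)=\gamma(0),\qquad\dot\gamma(1)=\lambda\dot\gamma(0),\qquad\lambda>0.
\]
We call $\lambda$ its \emph{boost}. It equals $1$ unless $\gamma$ is lightlike. The \emph{multipliers} of $\gamma$ are the $2n-2$ eigenvalues of its linearized first return map. The leaf is \emph{nondegenerate} if $1$ is not a multiplier, and \emph{hyperbolic} if no multiplier has modulus $1$. In the latter case it has unstable and stable manifolds $\Wu(\gamma)$ and $\Ws(\gamma)$.

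\begin{defin}
The metric $\g$ is \emph{Kupka--Smale} if:
\begin{itemize}
\item[(K1)] no multiplier of a closed leaf is a root of unity;
\item[(K2)] every lightlike closed leaf is hyperbolic;
\item[(K3)] $\Wu(\gamma)$ and $\Ws(\gamma')$ are transverse in $SM$, for all hyperbolic closed leaves $\gamma,\gamma'$;
\item[(K4)] $\Wu(\gamma)\cap N$ and $\Ws(\gamma')\cap N$ are transverse in $N$, for all hyperbolic lightlike closed leaves $\gamma,\gamma'$.
\end{itemize}
In a family of metrics, a leaf is \emph{visible} if it contains a visible vector. We say that $\g_u$ is \emph{Kupka--Smale along visible leaves} if (K1) and (K2) hold for visible closed leaves, and (K3) and (K4) hold at the points of visible leaves.
\end{defin}

The sets in (K4) are the invariant manifolds of the flow restricted to $N$.

\subsection{The transverse model}
Identify $TM$ with $T^*M$ through $\g$, and put $H(p)=\frac12\g^{-1}(p,p)$. Let $(t,x)\in\R\times\R^m$ be coordinates on $M$, with conjugate momenta $(\tau,\xi)$. The covectors over a hypersurface $t=\mathrm{const}$ at which $\partial_\tau H>0$ form a section transverse to the Hamiltonian flow. The functions $x$, $\xi$ and $E=H$ are coordinates on this section. Since $2H=\tau\partial_\tau H+\xi\cdot\partial_\xi H$, they take values in
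\[
\widehat Z=\big\{(x,\xi,E)\in\R^m\times\R^m\times\R:(\xi,E)\ne0\big\}.
\]
Rescaling covectors acts by the dilations $\delta_c(x,\xi,E)=(x,c\xi,c^2E)$, $c>0$. Let $Z=\widehat Z/\R_+$ be the space of rays, divided into $Z_+$, $Z_-$ and $Z_0$ by the sign of $E$. For every metric, a local section of the foliation is now an open subset of $Z$, and the leaves of type $\epsilon$ correspond to $Z_\epsilon$.

Since $Z$ is locally the space of geodesics modulo affine reparameterization, if $z$ corresponds to a geodesic $\sigma(\theta)$, then
\begin{equation}\label{eq:TZ}
T_zZ=\{\text{Jacobi fields along }\sigma\}\big/\,\mathrm{span}(\dot\sigma,\theta\dot\sigma).
\end{equation}

A diffeomorphism between conic open subsets of $\widehat Z$ is \emph{admissible} if it commutes with dilations, preserves $E$, and preserves $\dd\xi\wedge\dd x$ on each level of $E$. We use the same letter for the induced map of $Z$. The holonomy of the Hamiltonian flow between two sections is admissible. So is the flow of
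\[
X_F=\partial_\xi F\cdot\partial_x-\partial_xF\cdot\partial_\xi,
\]
whenever $F$ has \emph{degree one}, that is, $F\circ\delta_c=cF$. The functions $a\cdot\xi$ and $(|\xi|^4+E^2)^{1/4}\,a\cdot(x-x(z))$, with $a\in\R^m$, show that
\begin{equation}\label{eq:span}
\{X_F(z):F\text{ of degree one}\}=T_zZ_\epsilon\qquad\text{for }z\in Z_\epsilon.
\end{equation}
Fix the base points $o_\pm=(0,0,\pm1)$ and $o_0=(0,(1,0,\ldots,0),0)$. By \eqref{eq:span}, and using $(x,\xi)\mapsto(-x,-\xi)$ if $m=1$, for each $z\in Z_\epsilon$ there is a smooth admissible map $\Theta_z$ taking the ray of $o_\epsilon$ to $z$. Locally it can be chosen to depend smoothly on $z$.

For $r\ge1$, let $G^r_\epsilon$ be the group of $r$-jets at $o_\epsilon$ of smooth admissible maps that preserve the ray of $o_\epsilon$. Composition makes sense because the jet at one point determines the jet along the ray. Restriction to $E=\pm1$ identifies $G^r_\pm$ with the group of $r$-jets of symplectomorphisms of $(\R^{2m},0)$. A subset of $G^r_\epsilon$ is \emph{invariant} if it is invariant under conjugation. The following is proved in Appendix~\ref{app:A}.

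\begin{prop}\label{prop:group}
$G^r_\epsilon$ is a closed Lie subgroup of the group of $r$-jets of all local diffeomorphisms that commute with dilations and preserve $E$ and the ray of $o_\epsilon$. Its Lie algebra consists of the $r$-jets of those fields $X_F$, with $F$ of degree one, that are tangent to this ray.
\end{prop}

Let $\gamma$ be a closed leaf of type $\epsilon$ of a smooth metric, with return map $P$ and fixed ray $z$. We set
\[
j^r\gamma=j^r(\Theta_z^{-1}P\,\Theta_z)\in G^r_\epsilon .
\]
This is well defined up to conjugation.

\subsection{Lightlike leaves}\label{sub:light}
Near the ray of $o_0$, put $\eta_j=\xi_j/\xi_1$ and use on $Z$ the coordinates
\[
y=(x_2,\ldots,x_m,\eta_2,\ldots,\eta_m),\qquad
\chi=x_1+\tfrac12\sum_{j\ge2}\eta_jx_j,\qquad \nu=E/\xi_1^2.
\]
Then $Z_0=\{\nu=0\}$ carries the contact form
\[
\alpha=\xi_1^{-1}\,\xi\cdot\dd x=\dd\chi+\tfrac12\sum_{j\ge2}(\eta_j\,\dd x_j-x_j\,\dd\eta_j).
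\]
For $\lambda>0$ and $A\in\Sp(2n-4)$, the map
\[
L_{\lambda,A}(y,\chi,\nu,\xi_1)=(\lambda^{-1/2}Ay,\ \lambda^{-1}\chi,\ \lambda^{-2}\nu,\ \lambda\xi_1)
\]
preserves $\xi\cdot\dd x$ and $E$, so it is admissible.

\begin{lem}\label{lem:mult}
Let $P$ be an admissible $C^1$ map with $P(o_0)=\delta_\lambda o_0$. Its differential on $Z$ at $o_0$ preserves the flag $\ker\alpha\subset TZ_0\subset TZ$. It acts on the three successive quotients by
\[
\lambda^{-1/2}A,\qquad\lambda^{-1},\qquad\lambda^{-2},\qquad\text{where }A\in\Sp(2n-4).
\]
The resulting homomorphism $G^r_0\to\R_+\times\Sp(2n-4)$ is onto.
\end{lem}
\begin{proof}
The function $\rho=(\xi_1\circ P)/\xi_1$ is defined on $Z$, and $\rho(o_0)=\lambda$. On the level $E=0$, the form $\xi\cdot\dd x$ is the contraction of $\dd\xi\wedge\dd x$ with the generator of the dilations, so $P$ preserves it. Hence
\begin{equation}\label{eq:rho}
\nu\circ P=\rho^{-2}\nu\ \text{ on }Z,\qquad P^*\alpha=\rho^{-1}\alpha\ \text{ on }Z_0.
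\end{equation}
Moreover $\dd\xi\wedge\dd x=\dd\xi_1\wedge\alpha+\xi_1\dd\alpha$, so $\dd P(o_0)$ multiplies $\dd\alpha|_{\ker\alpha}$ by $\lambda^{-1}$. The maps $L_{\lambda,A}$ give surjectivity.
\end{proof}

For a return map, $\lambda$ is the boost of the leaf.

\begin{cor}\label{cor:mult}
\textup{(a)} A lightlike closed leaf is nondegenerate, or hyperbolic, if and only if it is so for the flow restricted to $N$. A nondegenerate one has $\lambda\ne1$, and its continuation for $C^2$-close metrics is lightlike.

\textup{(b)} The elements of $G^1_\epsilon$ excluded by \textup{(K1)} and \textup{(K2)} form a countable union of closed invariant sets of measure zero.
\end{cor}
\begin{proof}
The only multiplier lost on restricting to $N$ is the square of the positive multiplier $\lambda^{-1}$. The continuation can be found by applying the implicit function theorem inside $Z_0$. This proves (a).

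For $\epsilon=\pm$, each function $\det(A^q-I)$ is analytic and not identically zero on the connected group $\Sp(2m)$. For $\epsilon=0$ and fixed $A$, hyperbolicity fails for only finitely many $\lambda$. Then (b) follows from Fubini's theorem, since a surjective homomorphism of Lie groups is a submersion.
\end{proof}

\begin{lem}\label{lem:traces}
Let $\gamma,\gamma'$ be hyperbolic lightlike closed leaves, with boosts $\lambda,\lambda'$. Suppose that $\Wu(\gamma)\cap N$ and $\Ws(\gamma')\cap N$ meet transversally in $N$ at a point $v$. Then $\lambda<1$ or $\lambda'>1$, and $\Wu(\gamma)$ and $\Ws(\gamma')$ are transverse in $SM$ at $v$.
\end{lem}
\begin{proof}
Let $\mathcal D\subset TN$ be the hyperplane field that contains the flow direction and cuts each section along $\ker(\xi\cdot\dd x)$. It is well defined and invariant, because holonomies preserve $\xi\cdot\dd x$ on $E=0$.

Suppose $\lambda>1$. Let $P$ be the return map of $\gamma$, and let $Y$ be tangent at $z$ to the local unstable manifold of $P|_{Z_0}$. By \eqref{eq:rho},
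\[
\alpha(Y)=\rho(P^{-1}z)^{-1}\cdots\rho(P^{-j}z)^{-1}\,\alpha(\dd P^{-j}Y).
\]
The right hand side tends to $0$ as $j\to\infty$. So $\Wu(\gamma)\cap N$ is everywhere tangent to $\mathcal D$.

Suppose instead $\lambda<1$. Then the normal multiplier $\lambda^{-2}$ is expanding. So $\Wu(\gamma)$ is transverse to $N$ along $\gamma$, and hence everywhere, by invariance.

Reversing time, $\Ws(\gamma')\cap N$ is tangent to $\mathcal D$ if $\lambda'<1$, and $\Ws(\gamma')$ is transverse to $N$ if $\lambda'>1$. Two subspaces of $\mathcal D_v$ cannot span $T_vN$, so $\lambda<1$ or $\lambda'>1$. The sum $T_v\Wu(\gamma)+T_v\Ws(\gamma')$ therefore contains both $T_vN$ and a vector outside $T_vN$.
\end{proof}

\subsection{Local perturbations}\label{sub:pert}
Fix a family of metrics and $u\in\Gamma^\infty(O)$. A \emph{box} is a set $[0,1]\times D$ in a chart $(t,x)$ of $M$, where $D\subset\R^m$ is a closed ball. A \emph{crossing} is a geodesic arc $\sigma$ of $\g_u$ that is a graph $x=x(t)$, $0\le t\le1$, with values in the interior of $D$ and oriented by increasing $t$. It is \emph{visible} if, for some smooth section $w$ of $V$, the function $\h_{u,w}(\dot\sigma,\dot\sigma)$ has no zeros on the arc. Each visible crossing will come with a choice of such a $w$.

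\begin{lem}\label{lem:box}
Let $v$ be a visible point of a leaf that is either closed, or nonclosed and contained in $\Wu(\gamma)\cap\Ws(\gamma')$. Arbitrarily near $v$ on the leaf there is a visible crossing of a box that does not meet the rest of the projection of the leaf to $M$. In the nonclosed case the box also misses the projections of $\gamma$ and $\gamma'$. For a nondegenerate closed leaf, the same box and the same $w$ serve for its continuation, for all sections close to $u$.
\end{lem}
\begin{proof}
Let $c$ be the projected curve, parameterized by $\gR$-arclength, and defined modulo the minimal period in the closed case. Suppose $c(s_1)=c(s_2)$ with $s_1\ne s_2$. The two velocities are not equal, since the leaf is traversed injectively. If they were opposite, then $c(s_1+s)=c(s_2-s)$ for all $s$, and $\dot c$ would vanish at the midpoint. So they are linearly independent. It follows that such pairs $(s_1,s_2)$ are isolated, and hence countable. Likewise, a nonclosed $c$ is nowhere tangent to the projection of a closed leaf, so it meets the projections of $\gamma$ and $\gamma'$ at countably many times.

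Choose a time $s_0$ near that of $v$, outside these countable sets, at which $c$ is still visible. After removing a short open interval around $s_0$, the rest of $c$, together with $\gamma$ and $\gamma'$ in the nonclosed case, projects to a compact set that misses $c(s_0)$. So in a rescaled chart that straightens $c$, a small set $[-1,2]\times D$ meets these curves only along its axis. The margin in $t$ gives the last assertion.
\end{proof}

Given a crossing, let $z\in Z$ be its entry point, and let $\Phi^t_u$ be the holonomy from the section at $0$ to the section at $t$. Consider the linear forms
\[
\ell_j(t)=\dd_z(x_j\circ\Phi^t_u)\in T_z^*Z,\qquad j=1,\ldots,m.
\]
In terms of \eqref{eq:TZ}, $\ell_j(t)$ evaluates the covector $\dd x_j-x_j'(t)\,\dd t$ on the Jacobi field. Thus the $\ell_j(t)$ span the space of forms obtained by evaluating covectors that annihilate $\dot\sigma$ at the given point.

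\begin{defin}
A crossing is \emph{$d$-ample} if, for each $l=1,\ldots,d$, the monomials $\ell(t)^\beta$, with $|\beta|=l$ and $t\in[0,1]$, span the homogeneous polynomials of degree $l$ on $T_zZ$.
\end{defin}

Every crossing is $1$-ample. Indeed, a Jacobi field annihilated by all $\ell_j(t)$ is everywhere tangent to $\sigma$, so it lies in $\mathrm{span}(\dot\sigma,\theta\dot\sigma)$.

From now on, $f$ denotes a smooth function supported in the interior of the box.

\begin{lem}\label{lem:pert}
For a visible crossing and every $f$, there is a function $F_f$ of degree one near the ray $z$, depending linearly on $f$, such that
\[
\tfrac{\dd}{\dd s}\big|_{s=0}\,(\Phi^1_u)^{-1}\circ\Phi^1_{u+sfw}=X_{F_f}.
\]
If the crossing is $d$-ample, then every $d$-jet along $z$ of a function of degree one is the jet of some $F_f$.
\end{lem}
\begin{proof}
Let $H_s$ be the Hamiltonian of $\g_{u+sfw}$, and solve the equation $H_s=E$ as $\tau=-K_s(t,x,\xi,E)$. With $t$ as time, the orbits are those of the nonautonomous field $X_{K_s}$. Differentiating the equation at $s=0$ gives $\partial_sK_s=f\kappa$, where
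\[
\kappa=-\frac{\h_{u,w}(v,v)}{2\,\dd t(v)},\qquad v=\g_u^{-1}p.
\]
The function $\kappa$ has degree one and does not vanish along the crossing. Now $(\Phi^t_u)^{-1}\Phi^t_{u+sfw}$ is the flow of the Hamiltonian $(K_s-K_0)(t,\Phi^t_u(\cdot))$. This gives the formula, with
\[
F_f=\int_0^1(f\kappa)\big(t,\Phi^t_u(\cdot)\big)\,\dd t.
\]

Divide by a fixed positive function of degree one. The $d$-jets of the $F_f$ then form a linear subspace $\mathcal I$ of the finite dimensional space of $d$-jets of functions on $Z$ at $z$. Fix $t_0\in(0,1)$ and a multi-index $\beta$ with $|\beta|\le d$. Take $f$ equal to $\psi(t)\,(x-x(t_0))^\beta$ near the arc, and let $\psi$ converge to the Dirac mass at $t_0$. Since $\mathcal I$ is closed, it contains the jet of
\[
\kappa\big(t_0,\Phi^{t_0}_u(\cdot)\big)\,\big(x\circ\Phi^{t_0}_u-x(t_0)\big)^\beta.
\]
The lowest order term of this jet is a nonzero multiple of $\ell(t_0)^\beta$. By ampleness these terms span the homogeneous polynomials of each degree $l=0,\ldots,d$. Descending induction on $l$ shows that $\mathcal I$ contains all jets.
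\end{proof}

Fix a chart of $Z$, and regard each $\ell(t)^\beta$ as the column of its coefficients. The function
\[
\Delta_d(u,z)=\prod_{l=1}^d\det\int_0^1\sum_{|\beta|=l}\ell(t)^\beta\,\big(\ell(t)^\beta\big)^{\mathsf T}\,\dd t
\]
is regular, and it is nonzero exactly when the crossing is $d$-ample.

\begin{lem}\label{lem:ample}
For every visible crossing and every $d$ there is an $f$, vanishing along the arc together with its differential, such that $s\mapsto\Delta_d(u+sfw,z)$ is real analytic near $0$ and not identically zero there.
\end{lem}
\begin{proof}
Write $\g=\g_u$ and $\h=\h_{u,w}$, and let $\theta$ be an affine parameter on the arc $\sigma$. If $f$ and $\dd f$ vanish along $\sigma$, then $\g_{u+sfw}$ and $\g+sf\h$ have the same $2$-jet along $\sigma$. So $\sigma$ remains a geodesic, with the same parallel transport. The second variation of the action acquires the term $\frac s2\int\h(\dot\sigma,\dot\sigma)\,\mathrm{Hess}f(J,J)\,\dd\theta$. Hence the Jacobi equation becomes
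\begin{equation}\label{eq:jacobi}
J''+\mathcal R_sJ=0,\qquad
\g(\mathcal R_s\,\cdot,\cdot)=\g(\mathcal R_0\,\cdot,\cdot)-\tfrac s2\,\h(\dot\sigma,\dot\sigma)\,\mathrm{Hess}f.
\end{equation}
This linear equation makes sense for all real $s$. Its solutions are analytic in $s$, and they include $\dot\sigma$ and $\theta\dot\sigma$. The identification \eqref{eq:TZ} by initial data at the entry point does not depend on $s$. Therefore $\Delta_d(u+sfw,z)$ extends to an analytic function on $\R$. It suffices to choose $f$ so that the solutions of \eqref{eq:jacobi} for $s=1$ satisfy the ampleness condition.

Whatever the type of $\sigma$, there is a parallel frame $\dot\sigma,e_1,\ldots,e_m$ such that $\dot\sigma$ and $e_1$ span a nondegenerate plane, and $e_2,\ldots,e_m$ is an orthonormal basis of its orthogonal complement. Choose rationally independent numbers $\omega_2,\ldots,\omega_m>0$. Let $\mathcal R_*$ vanish on the plane and satisfy $\mathcal R_*e_j=-\omega_j^2e_j$ for $j\ge2$. Both $\mathcal R_*$ and $\mathcal R_0$ are $\g$-symmetric and annihilate $\dot\sigma$. By taking $f$ quadratic in $x-x(t)$ near the arc, we can make $\mathrm{Hess}f$ equal to any family of symmetric forms that has $\dot\sigma$ in its kernel and vanishes near the ends of the arc. Since $\h(\dot\sigma,\dot\sigma)\ne0$, we can thus arrange that $\mathcal R_1=\mathcal R_*$ on some subinterval.

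On this subinterval, the components of a solution along $e_1,\ldots,e_m$ are
\[
J_1=a_1\theta+a_1',\qquad J_j=e^{-\omega_j\theta}\big(a_je^{2\omega_j\theta}+a_j'\big)\quad(j\ge2).
\]
The constants $(a,a')$ are linear coordinates on the space of solutions modulo $\dot\sigma$ and $\theta\dot\sigma$. Put $\varphi=(\theta,e^{2\omega_2\theta},\ldots,e^{2\omega_m\theta})$. At each point of the subinterval, the forms $a_j\varphi_j(\theta)+a_j'$ have the same span as the $\ell_j$. Their monomials are
\[
\prod_j\big(a_j\varphi_j(\theta)+a_j'\big)^{\beta_j}
=\sum_{\beta'\le\beta}\binom{\beta}{\beta'}\varphi(\theta)^{\beta'}\,a^{\beta'}(a')^{\beta-\beta'}.
\]
The functions $\varphi^{\beta'}$ are linearly independent on every interval. So, as $\theta$ varies, these polynomials span a space containing each $a^{\beta'}(a')^{\beta-\beta'}$. Every monomial in $(a,a')$ is of this form.
\end{proof}

\subsection{Generic closed leaves}
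In this subsection and the next, fix a slice $b\mapsto u_b$.

\begin{prop}\label{prop:closed}
\textup{(a)} The set of $b$ for which $\g_{u_b}$ has a degenerate visible closed leaf is thin.

\textup{(b)} Let $C\subset G^r_\epsilon$ be closed and invariant. The set of $b$ for which $\g_{u_b}$ has a visible closed leaf $\gamma$ of type $\epsilon$ with $j^r\gamma\in C$ is thin if $C$ has measure zero, and meagre if $C$ is nowhere dense.
\end{prop}
\begin{proof}
Fix a type $\epsilon$. Consider the triples $(b,v,T)$ such that $v$ is a visible point of a closed leaf of $\g_{u_b}$ of type $\epsilon$ and minimal period $T$. They form a second countable space, so it suffices to treat the triples near a given one, $(b_0,v_0,T_0)$. Choose a box by Lemma~\ref{lem:box}, with entry point $z_0$, and let $P_u$ be the return map to its entry section. Nearby triples correspond to fixed points of $P_{u_b}$ in $Z_\epsilon$ near $z_0$. The leaf meets the box only once, so near $z_0$ we have
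\begin{equation}\label{eq:return}
P_{u+sfw}=P_u\circ(\Phi^1_u)^{-1}\circ\Phi^1_{u+sfw}.
\end{equation}

(a) In a chart of $Z_\epsilon$, let $F(b,z)=P_{u_b}(z)-z$. By \eqref{eq:return}, \eqref{eq:span}, Lemma~\ref{lem:pert} with $d=1$, and (R), the derivative $\partial_bF(b_0,z_0)$ is onto. By Lemma~\ref{lem:thin}(a), for $b$ outside a thin set, all fixed points of $P_{u_b}|_{Z_\epsilon}$ near $z_0$ are nondegenerate in $Z_\epsilon$. They are then nondegenerate in $Z$; for $\epsilon=0$ this is Corollary~\ref{cor:mult}(a).

(b) By (a), we may assume that the given leaf is nondegenerate. Nearby triples then lie on its continuation $\gamma(u)$, whose entry point $z(u)\in Z_\epsilon$ is a regular function of $u$. We restrict $b$ to a neighborhood of $b_0$ on which $\gamma(u_b)$ is nondegenerate and meets the box in a single visible crossing.

At any such $u=u_b$, the perturbation of Lemma~\ref{lem:ample} keeps $\gamma(u)$ a closed leaf, so $z(u+sfw)=z(u)$. Hence $\Delta_{r+1}(u,z(u))$ does not vanish to infinite order at $u_b$. By (R) and Lemma~\ref{lem:thin}(c), the crossing is $(r+1)$-ample for all $b$ in an open set with thin complement in this neighborhood.

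We claim that $b\mapsto j^r\gamma(u_b)$ is a submersion on this open set. Let $u=u_b$ and $z=z(u)$, and let $j^rX_F$ be an element of the Lie algebra of $G^r_\epsilon$, as in Proposition~\ref{prop:group}. By Lemma~\ref{lem:pert} there is an $f$ such that $F_f\circ\Theta_z$ and $F$ have the same $(r+1)$-jet. The field $X_{F_f}$ then vanishes at $z$, as a vector field on $Z$. By \eqref{eq:return} and nondegeneracy, $z(u+sfw)$ has zero derivative at $s=0$. Using \eqref{eq:return} again, the derivative of $j^r\gamma(u+sfw)$ at $s=0$ is the left translate of $j^rX_F$ by $j^r\gamma(u)$. The claim follows from (R), and Lemma~\ref{lem:thin}(b) completes the proof.
\end{proof}

\subsection{Connecting leaves}\label{sub:conn}
Let $\gamma$ be a hyperbolic closed leaf for some parameter, and fix a section through it. For nearby $u$, the local unstable manifold of the return map consists of the points whose backward orbits stay in a fixed small neighborhood. It is a graph $a\mapsto U(u,a)$ over a fixed open disc in the unstable space. Similarly, the local stable manifold is a graph $a'\mapsto S(u,a')$. For a lightlike leaf we also have the corresponding graphs for the return map restricted to $Z_0$. All these maps are regular. By second countability, countably many of them account for all hyperbolic closed leaves of all metrics in the slice.

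\begin{prop}\label{prop:conn}
The set of $b$ for which $\g_{u_b}$ violates \textup{(K3)} or \textup{(K4)} at a point of a visible leaf is thin.
\end{prop}
\begin{proof}
A lightlike leaf can only be asymptotic to lightlike closed leaves. So, by Lemma~\ref{lem:traces}, it suffices to prove (K3) at points of type $\epsilon=\pm$, and (K4) at points of type $\epsilon=0$. Both hold automatically along a closed leaf.

Fix $\epsilon$ and two graphs $U$, $S$ from the countable collection, using the restricted ones if $\epsilon=0$. Consider the tuples $(b,a,a',T)$ such that $T>0$, the flow of $\g_{u_b}$ satisfies
\[
\phi^T\big(U(u_b,a)\big)=S(u_b,a'),
\]
and this leaf is nonclosed, of type $\epsilon$, and visible at some time in $(0,T)$. Every intersection that we must study arises from such a tuple, since we may move $U$ backward and $S$ forward along the leaf. Again it suffices to work near one tuple.

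By Lemma~\ref{lem:box}, choose a box that the leaf crosses at times in $(0,T)$. Transport $U$ forward and $S$ backward to the exit section of the box. This gives regular maps $\widetilde U(u,a)$ and $\widetilde S(u,a')$ with values in $Z_\epsilon$. In a chart of $Z_\epsilon$, put
\[
F(b,a,a')=\widetilde U(u_b,a)-\widetilde S(u_b,a').
\]
Nearby tuples give zeros of $F$. At a zero, the required transversality holds exactly when $\partial_{(a,a')}F$ is onto.

At the given tuple, replace $u=u_b$ by $u+sfw$. The half leaf that ends at the entry point $z$ and the half leaf that starts at the exit point stay outside the support of $f$. They are therefore still half leaves for the new metric. In particular, the backward return orbit of $U(u,a)$ is unchanged. So this point lies on the new local unstable manifold, and $U(u+sfw,a)=U(u,a)$. In the same way, $\widetilde S(u+sfw,a')$ does not depend on $s$. The derivative of $\widetilde U-\widetilde S$ at $s=0$ is thus $\dd\Phi^1_u\big(X_{F_f}(z)\big)$. By Lemma~\ref{lem:pert} with $d=1$ and \eqref{eq:span}, this is an arbitrary vector tangent to $Z_\epsilon$. By (R), $\partial_bF$ is onto, and Lemma~\ref{lem:thin}(a) applies.
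\end{proof}

\begin{teo}[Semi-Riemannian Kupka--Smale theorem]\label{thm:main}
Consider any family of metrics on $M$.
\begin{itemize}
\item[(a)] In every slice, $\g_{u_b}$ is Kupka--Smale along visible leaves for all $b$ outside a thin set.
\item[(b)] For $k=2,\ldots,\infty$, the set of $u$ such that $\g_u$ is Kupka--Smale along visible leaves is generic in $\Gamma^k(O)$.
\end{itemize}
In particular, Kupka--Smale metrics are generic in $\Met(M,i;k)$ for every index $i$. They are also generic among the metrics of a given volume density, and among the metrics $\g_0+u\,\gR$ of Example~\textup{\ref{ex}(ii)}.
\end{teo}
\begin{proof}
Part (a) follows from Proposition~\ref{prop:closed} with $r=1$, Corollary~\ref{cor:mult}(b) and Proposition~\ref{prop:conn}. By Proposition~\ref{prop:Gdelta}, the set in (b) is a $G_\delta$. By (a) and Lemma~\ref{lem:dense}, it is dense.

In a full family every leaf is visible, so the last assertions follow from Example~\ref{ex}. In case (iii) we use that $\Psi$ induces a continuous retraction of $\Met(M,i;k)$ onto the metrics of volume density $\mu$. The Kupka--Smale metrics are therefore dense among these, and they form a $G_\delta$.
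\end{proof}

\begin{rem}
A Kupka--Smale metric has no periodic lightlike geodesic, by (K2) and Lemma~\ref{lem:mult}. A periodic Jacobi field along the $q$-th iterate of a periodic geodesic $\gamma$ gives, through \eqref{eq:TZ}, a vector fixed by $\dd P^q$. By (K1) the field lies in $\mathrm{span}(\dot\gamma,\theta\dot\gamma)$, and by periodicity it is a constant multiple of $\dot\gamma$. So Theorem~\ref{thm:main} contains the bumpy metric theorem of \cite{BJP}.
\end{rem}

Part (a) applies to analytic perturbations; compare \cite{Cla} for hypersurfaces of Euclidean space. Let $M$ be a compact analytic submanifold of $\R^q$, with induced metric $\gR$. Choose a ball in $\mathbb C^q$, centered at $0$, that contains $M$ in its interior. Let $B$ be the completion of the real polynomials in the supremum norm on this ball.

\begin{cor}
For every smooth metric $\g_0$ on $M$, the metric $\g_0+b|_M\,\gR$ is Kupka--Smale for all small $b\in B$ outside a thin set. It is real analytic if $\g_0$ is.
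\end{cor}
\begin{proof}
The restriction map $B\to C^\infty(M)$ is continuous by Cauchy's estimates, and it has dense image by Weierstrass' theorem. So it defines a slice of the family in Example~\ref{ex}(ii).
\end{proof}

\section{Further genericity results}\label{sec:further}

We begin with higher jets. Let $\gamma$ be a nondegenerate closed leaf of a metric of class $C^k$, with $k\ge r+1$. The formula for $j^r\gamma$ still makes sense, and it depends continuously on the metric. Approximating by smooth metrics and using that $G^r_\epsilon$ is closed, we see that $j^r\gamma$ belongs to $G^r_\epsilon$ and is well defined up to conjugation in this group.

\begin{teo}[Klingenberg--Takens theorem for all causal types]\label{thm:KT}
Let $r\ge1$ and $r+1\le k\le\infty$. For each $\epsilon\in\{+,-,0\}$, let $Q_\epsilon\subset G^r_\epsilon$ be open, dense and invariant. In any family of metrics, for generic $u\in\Gamma^k(O)$, every visible closed leaf $\gamma$ is nondegenerate and has $j^r\gamma\in Q_\epsilon$, where $\epsilon$ is its type.
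\end{teo}
\begin{proof}
The set of such $u$ is a $G_\delta$ by Proposition~\ref{prop:Gdelta}. It is dense by Proposition~\ref{prop:closed} and Lemma~\ref{lem:dense}.
\end{proof}

The multipliers of a lightlike closed leaf always satisfy the resonance $\lambda^{-2}=(\lambda^{-1})^2$, so Sternberg's linearization theorem never applies directly. Nevertheless, $\lambda$ and $A$ are generically the only local invariants. The formal part of the proof is a weighted normal form argument, of the kind used for contact vector fields by Guillemin and Schaeffer \cite{GuiSch}.

\begin{teo}\label{thm:lin}
In any family of metrics, for generic $u\in\Gamma^\infty(O)$, the return map in $SM$ of every visible lightlike closed leaf is locally $C^\infty$ conjugate to the linear map
\[
(y,\chi,\nu)\longmapsto(\lambda^{-1/2}Ay,\ \lambda^{-1}\chi,\ \lambda^{-2}\nu),
\]
where $\lambda$ and $A$ are given by Lemma~\ref{lem:mult}.
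\end{teo}
\begin{proof}
For fixed $l\ge1$ and $q\ge0$, consider the pairs $(\lambda,A)$ such that $\lambda^{l/2}$ is a product of $q$ eigenvalues of $A$, repetitions allowed. They form a closed invariant set that contains finitely many $\lambda$ for each $A$. By Theorem~\ref{thm:KT} with $r=1$, we may assume that the leaf is hyperbolic and that $(\lambda,A)$ lies in none of these sets. Normalize its return map $P$ so that it preserves the ray of $o_0$, and put $L=L_{\lambda,A}$.

We work in the coordinates $(y,\chi,\nu,\log\xi_1)$, and give $y,\chi,\nu$ the weights $1,2,4$. The admissible map $\Lambda_c=L_{c^{-2},I}$ multiplies them by $c,c^2,c^4$. By \eqref{eq:rho}, $\chi\circ P$ has no linear term in $y$, and $\nu\circ P$ is divisible by $\nu$. Hence $P_c=\Lambda_c^{-1}P\Lambda_c$ extends smoothly to $c=0$. The limit $P_0$ is admissible. It agrees with $L$, except possibly for a quadratic form in $y$ added to the $\chi$ component. This form vanishes because $P_0^*\alpha=\lambda^{-1}\alpha$. Thus $P_0=L$.

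For $l\ge1$, let $\mathfrak a_l$ be the finite dimensional space of vector fields that generate admissible maps and whose components are weighted homogeneous polynomials in $(y,\chi,\nu)$, of respective weights $l+1$, $l+2$, $l+4$ and $l$. Suppose that
\[
L^{-1}P_c=\mathrm{id}+c^lX+O(c^{l+1}).
\]
The components of $X$ have these weights. Expanding the admissibility conditions for $L^{-1}P_c$ to order $c^l$ shows that $X\in\mathfrak a_l$. For $Y\in\mathfrak a_l$ we have $\Lambda_c^*Y=c^lY$. So replacing $P$ by $\exp(-Y)\,P\exp(Y)$ replaces $X$ by $X+Y-L^*Y$.

Now $L=\Lambda_{\lambda^{-1/2}}L_{1,A}$, and the spectrum of $A$ is closed under inversion. So every eigenvalue of $L^*$ on $\mathfrak a_l$ is $\lambda^{-l/2}$ times a product of eigenvalues of $A$. None of them equals $1$, and we can therefore remove $X$. Repeating this for $l=1,2,\ldots$ gives a formal conjugacy between $P$ and $L$ on $Z$. Finally, two smooth germs of diffeomorphisms that are formally conjugate at a hyperbolic fixed point are smoothly conjugate, by the theorem of Sternberg and Chen \cite{Che}, \cite[Section~6.6]{KatHas}.
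\end{proof}

We turn to conformal classes, where the lightlike leaves are not visible.

\begin{cor}\label{cor:conf}
The conformal class of a smooth metric $\g_0$ contains a Kupka--Smale metric if and only if $\g_0$ satisfies \textup{(K2)} and \textup{(K4)}. In that case $e^u\g_0$ is Kupka--Smale for generic $u\in C^k(M)$, $k=2,\ldots,\infty$.
\end{cor}
\begin{proof}
The flow on $N$ is the same for all metrics in the class. By Corollary~\ref{cor:mult}(a), conditions (K2) and (K4) depend only on this flow, so they are necessary. If they hold, then (K1) holds for lightlike leaves, and (K3) holds on $N$ by Lemma~\ref{lem:traces}. All the other leaves are visible, and Theorem~\ref{thm:main} applies.
\end{proof}

The last result shows that our statements about lightlike leaves are not vacuous. It also shows that visibility cannot be omitted from Theorem~\ref{thm:main}.

\begin{prop}\label{prop:exist}
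\textup{(a)} A smooth metric with a lightlike closed leaf is a $C^\infty$ limit of metrics with a hyperbolic lightlike closed leaf. The latter metrics form a $C^2$-open set.

\textup{(b)} Suppose that $n\ge3$ and that $M$ carries a metric of index $i$, with $0<i<n$. Then it carries a smooth metric of index $i$ with a periodic lightlike geodesic. The conformal class of this metric contains no Kupka--Smale metric.
\end{prop}
\begin{proof}
(a) Work in the family of all metrics, and choose a box for the leaf by Lemma~\ref{lem:box}. By Lemma~\ref{lem:ample}, after an arbitrarily small perturbation that preserves the leaf, the crossing is $2$-ample. Choose $f_1,\ldots,f_q$ such that the $2$-jets of the $F_{f_j}$ span all $2$-jets of functions of degree one. Let $P_s$ be the return map for $u+\sum s_jf_jw$. By \eqref{eq:span} and \eqref{eq:return}, the set $\{s:P_s(z)=z\}$ is a submanifold near $0$, with tangent space $\{s:\sum s_jX_{F_{f_j}}(z)=0\}$. On it, the map $s\mapsto j^1(\Theta_z^{-1}P_s\Theta_z)\in G^1_0$ is a submersion at $0$. By Corollary~\ref{cor:mult}(b), this jet is hyperbolic for arbitrarily small $s$. Openness follows from Corollary~\ref{cor:mult}(a).

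(b) Start with a smooth metric $\g_1$ of index $i$. Take an embedded circle $c$ in a coordinate ball on which there is a nowhere zero lightlike vector field $Y$. Since $n\ge3$, the loops $\dot c$ and $Y\circ c$ in $\R^n\setminus\{0\}$ are homotopic. Lifting a homotopy to $\mathrm{GL}(n)$, we obtain a null-homotopic loop of matrices taking $\dot c$ to $Y\circ c$. It extends to an automorphism $C$ of $TM$. The curve $c$ is then lightlike for $\g=\g_1(C\cdot,C\cdot)$.

The covector $2\g(\nabla_{\dot c}\dot c,\cdot)/\gR(\dot c,\dot c)$ annihilates $\dot c$. So along $c$ it is the differential of a function $f$ that vanishes on $c$. Cutting off near $c$, we make $f$ uniformly small. The Euler--Lagrange equation now shows that $c$ is a periodic lightlike geodesic of $\g+f\gR$. Its boost is $1$, so (K2) fails, and Corollary~\ref{cor:conf} applies.
\end{proof}

\appendix
\section{The group of admissible jets}\label{app:A}

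\begin{proof}[Proof of Proposition~\ref{prop:group}]
Write $o=o_\epsilon$. Let $\mathcal X$ be the vector space of germs, along the ray of $o$, of pairs $(\mathsf a,\mathsf b)$ of $\R^m$-valued functions that are homogeneous of degrees $0$ and $1$, and for which $\mathsf a\cdot\partial_x+\mathsf b\cdot\partial_\xi$ is tangent to the ray. The maps in the ambient group have the form $(x+\mathsf a,\xi+\mathsf b,E)$. Their $r$-jets therefore form an open subset of an affine space modeled on $j^r\mathcal X$.

If the jet of such a map $(x,\xi,E)\mapsto(x',\xi',E)$ is close to the identity, we can use $(x,\xi',E)$ as independent variables and write
\[
x'=x+\mathsf a(x,\xi',E),\qquad\xi'=\xi+\mathsf b(x,\xi',E),\qquad(\mathsf a,\mathsf b)\in\mathcal X.
\]
By the inverse function theorem, $j^r(\mathsf a,\mathsf b)$ is a chart of the ambient group near the identity. Its differential there is the identity. On each level of $E$,
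\[
\dd\xi'\wedge\dd x'-\dd\xi\wedge\dd x=-\dd\big(\mathsf a\cdot\dd\xi'-\mathsf b\cdot\dd x\big).
\]
So admissibility is a linear condition on $(\mathsf a,\mathsf b)$, and $G^r_\epsilon$ is a linear subspace in this chart. A subgroup that is a submanifold near the identity is a closed Lie subgroup. Its Lie algebra consists of the jets of those $(\mathsf a,\mathsf b)\in\mathcal X$ for which $\mathsf a\cdot\dd\xi-\mathsf b\cdot\dd x$ is closed on each level.

It remains to write such a pair as $X_F$, with $F$ of degree one. For $\epsilon=\pm$, take a primitive on the level $E=\pm1$ and extend it homogeneously. For $\epsilon=0$, take a smooth function $F_0$ near $o$ that is a primitive on each level. Let $\mathcal E=\xi\cdot\partial_\xi+2E\,\partial_E$ be the generator of the dilations. By the homogeneity of $\mathsf a$ and $\mathsf b$, the function $(\mathcal E-1)F_0$ depends only on $E$. Write it as $c_0+E\,c_1(E)$, and put
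\[
F=F_0+c_0-E\int_0^1c_1(s^2E)\,\dd s.
\]
We have $(2E\partial_E+1)\big[c_1(s^2E)\big]=\partial_s\big[s\,c_1(s^2E)\big]$, and therefore $(\mathcal E-1)F=0$. So $F$ extends to a function of degree one, and $X_F=X_{F_0}$.
\end{proof}

\section{Genericity in the Whitney topologies}\label{app:B}

For $k=2,\ldots,\infty$, the space $\Gamma^k(O)$ is a Baire space, and smooth sections are dense in it \cite[Chapter~2]{Hir}.

\begin{prop}\label{prop:Gdelta}
The subsets of $\Gamma^k(O)$ described in Theorems~\ref{thm:main}\textup{(b)} and~\ref{thm:KT} are $G_\delta$ sets.
\end{prop}
\begin{proof}
It suffices to prove this for the coarser topology of $C^k$ convergence on compact sets, which is metrizable and second countable.

The triples $(u,v,T)$ with $T>0$ and $\phi^T(v)=v$ for the flow of $\g_u$ form a closed set. Those for which $T$ is the minimal period form a relatively open subset. Indeed, a flow box bounds the periods from below, locally uniformly in $(u,v)$. So if the minimal periods along a convergent sequence of triples are $T_j/q_j$ with $q_j\ge2$, then $q_j$ is constant along a subsequence, and the limit period is not minimal. Visibility of $v$ is also an open condition.

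A nondegenerate closed leaf has a locally unique continuation, and it has the same type by Corollary~\ref{cor:mult}(a). Hence each of the following conditions is open among visible triples of minimal period:
\begin{itemize}
\item no multiplier is a $q$-th root of unity, for a fixed $q$;
\item the leaf is nondegenerate, and it is hyperbolic if it is lightlike;
\item the leaf is nondegenerate and its $r$-jet lies in $Q_\epsilon$, where $k\ge r+1$.
\end{itemize}
The triples violating one of them form a locally closed set, which projects to an $F_\sigma$ subset of $\Gamma^k(O)$.

For (K3) and (K4), the graphs $U$ and $S$ of Subsection~\ref{sub:conn} exist for $C^2$ metrics and depend continuously on $u$ in the $C^1$ sense \cite{Irw}. Again countably many of them suffice. For each pair, consider the tuples $(u,a,a',T)$ such that $\phi^T(U(u,a))=S(u,a')$, the leaf is visible at some time in $(0,T)$, and the intersection is not transverse. They form a locally closed set, so its projection is an $F_\sigma$.
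\end{proof}

\begin{lem}\label{lem:dense}
Every nonempty open subset of $\Gamma^k(O)$ contains the image of a slice defined on the open unit ball of $\ell^1$. Consequently, a set whose complement is meagre in every slice is dense.
\end{lem}
\begin{proof}
The open set contains a smooth section $u_0$. It also contains $u_0+\mathcal N$, where $\mathcal N$ is the set of smooth sections $w$ satisfying $\|w\|_{C^{k_i}(M_i)}<\varepsilon_i$ for all $i$, for suitable integers $k_i$, numbers $\varepsilon_i>0$ and a locally finite cover of $M$ by compact domains $M_i$. Choose compactly supported smooth sections $w_j$ whose span is dense for $C^\infty$ convergence on compact sets. Rescale them so that $w_j\in\mathcal N$ and $w_j\to0$ in this topology. Then $\iota b=\sum_jb_jw_j$ is a continuous linear map on $\ell^1$ with dense image, and it sends the open unit ball into $\mathcal N$. The last assertion follows from Baire's theorem in this ball.
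\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr} \textsc{R. Abraham}, \emph{Bumpy metrics}, Global Analysis, Proc.\ Sympos.\ Pure Math.\ XIV, Amer.\ Math.\ Soc., 1970, 1--3.

\bibitem{ABZ} \textsc{S. Allout, A. Belkacem, A. Zeghib}, \emph{On closed geodesics in Lorentz manifolds}, arXiv:2307.16810.

\bibitem{Ano} \textsc{D. V. Anosov}, \emph{Generic properties of closed geodesics}, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ \textbf{46} (1982), 675--709.

\bibitem{AslBer} \textsc{S. Aslani, P. Bernard}, \emph{Bumpy metric theorem in the sense of Ma\~n\'e for non-convex Hamiltonians}, arXiv:2201.06793.

\bibitem{Bet} \textsc{R. G. Bettiol}, \emph{Generic properties of semi-Riemannian geodesic flows}, M.Sc.\ dissertation, 2010, arXiv:1008.4986.

\bibitem{BJP} \textsc{L. Biliotti, M. A. Javaloyes, P. Piccione}, \emph{On the semi-Riemannian bumpy metric theorem}, J. London Math.\ Soc.\ \textbf{84} (2011), 1--18; arXiv:0907.4022.

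\bibitem{BroTan} \textsc{H. W. Broer, F. M. Tangerman}, \emph{From a differentiable to a real analytic perturbation theory, applications to the Kupka Smale theorems}, Ergodic Theory Dynam.\ Systems \textbf{6} (1986), 345--362.

\bibitem{CarRoz} \textsc{Y. Carri\`ere, L. Rozoy}, \emph{Compl\'etude des m\'etriques lorentziennes de $T^2$ et diff\'eomorphismes du cercle}, Bol.\ Soc.\ Brasil.\ Mat.\ \textbf{25} (1994), 223--235.

\bibitem{Che} \textsc{K.-T. Chen}, \emph{Equivalence and decomposition of vector fields about an elementary critical point}, Amer.\ J. Math.\ \textbf{85} (1963), 693--722.

\bibitem{Cla} \textsc{A. Clarke}, \emph{Generic properties of geodesic flows on analytic hypersurfaces of Euclidean space}, arXiv:1908.04662.

\bibitem{CdVLB} \textsc{Y. Colin de Verdi\`ere, C. Le Bihan}, \emph{On essential-selfadjointness of differential operators on closed manifolds}, arXiv:2004.06937.

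\bibitem{ConPat} \textsc{G. Contreras, G. Paternain}, \emph{Genericity of geodesic flows with positive topological entropy on $S^2$}, J. Differential Geom.\ \textbf{61} (2002), 1--49.

\bibitem{GuiSch} \textsc{V. Guillemin, D. Schaeffer}, \emph{On a certain class of Fuchsian partial differential equations}, Duke Math.\ J. \textbf{44} (1977), 157--199.

\bibitem{Hir} \textsc{M. W. Hirsch}, \emph{Differential topology}, Springer, 1976.

\bibitem{HSY} \textsc{B. R. Hunt, T. Sauer, J. A. Yorke}, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull.\ Amer.\ Math.\ Soc.\ \textbf{27} (1992), 217--238.

\bibitem{Irw} \textsc{M. C. Irwin}, \emph{Smooth dynamical systems}, Academic Press, 1980.

\bibitem{KatHas} \textsc{A. Katok, B. Hasselblatt}, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{KheTab} \textsc{B. Khesin, S. Tabachnikov}, \emph{Pseudo-Riemannian geodesics and billiards}, Adv.\ Math.\ \textbf{221} (2009), 1364--1396.

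\bibitem{KliTak} \textsc{W. Klingenberg, F. Takens}, \emph{Generic properties of geodesic flows}, Math.\ Ann.\ \textbf{197} (1972), 323--334.

\bibitem{RifRug} \textsc{L. Rifford, R. Ruggiero}, \emph{Generic properties of closed orbits of Hamiltonian flows from Ma\~n\'e's viewpoint}, Int.\ Math.\ Res.\ Not.\ (2012), 5246--5265.

\end{thebibliography}
\end{document}
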